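\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title{\bf Stability of optimal order for Lew's bound on the spectral gaps of simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a simplicial complex on $n$ vertices whose largest missing face has dimension $d$, and let $\mu_k(X)$ be the smallest eigenvalue of its reduced $k$-dimensional Laplacian. Lew proved that $\mu_k(X)\geq (d+1)(k+1)-dn$, and Zhan, Huang and Lin confirmed his conjecture on the case of equality. In this paper, we determine the difference between the two sides of Lew's inequality, for every complex and every $k$, up to an absolute constant factor. It has the order of
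$$(d+1)(n-k-1)-s_k(X),$$
where $s_k(X)$ is the largest number of vertices of a $(k-|\tau|)$-dimensional join of simplex boundaries induced in the link of a simplex $\tau$. In particular, if $\mu_k(X)$ exceeds Lew's bound by $s$, then deleting $O(s)$ vertices turns $X$ into an extremal complex. The implied constant does not depend on $n$, $k$ or $d$.
\end{abstract}

\section{Introduction}\label{section::1}

Let $X$ be a finite simplicial complex on a vertex set $V$ of size $n$, and write $X(k)$ for its set of $k$-dimensional simplices. A \textit{missing face} of $X$ is an inclusion-minimal subset of $V$ that is not a simplex. We write $h(X)$ for the largest dimension of a missing face. For $S\subseteq V$, let $X[S]=\{\sigma\in X:\sigma\subseteq S\}$. The \textit{link} $\lk(X,\tau)$ of a simplex $\tau$ consists of the sets $\sigma\subseteq V\setminus\tau$ with $\sigma\cup\tau\in X$. The \textit{join} of two complexes on disjoint vertex sets is $X*Y=\{\sigma\cup\tau:\sigma\in X,\tau\in Y\}$, and $X^{*p}$ is the join of $p$ disjoint copies of $X$. We write $\Delta_m$ for the full simplex on $m+1$ vertices, $\Delta_m^{(m-1)}$ for its boundary, and $\partial A$ for the complex of all proper subsets of a set $A$.

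Let $d_k:C^k(X)\to C^{k+1}(X)$ be the coboundary operator on real cochains, with $C^{-1}(X)=\mathbb{R}$. For $0\leq k\leq\dim(X)$, the \textit{reduced $k$-dimensional Laplacian} is
\[L_k(X)=d_{k-1}d_{k-1}^*+d_k^*d_k.\]
Its smallest eigenvalue $\mu_k(X)$ is the $k$-th \textit{spectral gap} of $X$.

By the Hodge theorem of Eckmann \cite{Eck44}, $\mu_k(X)$ is positive exactly when $\widetilde H^k(X;\mathbb{R})$ vanishes. This has motivated many lower bounds on spectral gaps; see \cite{ABM05,BK26,Lew17,SY20,ZHZ25}. The following bound of Lew involves the missing faces and the minimum degree $\delta_k(X)$, which is the least number of $(k+1)$-simplices containing a $k$-simplex. It strengthens a vanishing theorem of Adamaszek \cite{Ada14}.

\begin{theorem}[{\cite[Theorem 1.1]{Lew20}}]\label{thm::Lew}
If $X$ has $n$ vertices and $h(X)=d$, then
\[\mu_k(X)\geq (d+1)(\delta_k(X)+k+1)-dn\geq (d+1)(k+1)-dn.\]
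\end{theorem}

Lew described the complexes attaining the last bound when $d=1$, and conjectured the answer for all $d$. Zhan, Huang and Lin proved his conjecture.

\begin{theorem}[\cite{ZHL24}]\label{thm::ZHL}
If $X$ has $n$ vertices, $h(X)=d$ and $\mu_k(X)=(d+1)(k+1)-dn$, then
\[X\cong \left(\Delta_d^{(d-1)}\right)^{*(n-k-1)}*\Delta_{(d+1)(k+1)-dn-1}.\]
\end{theorem}

Han and Lu \cite{HL25} extended the bound and the analysis of equality to vertex-weighted Laplacians. The case $\mu_k(X)=0$ of Theorem \ref{thm::ZHL} is related, through Hochster's formula, to the description of certain Betti numbers of edge ideals by induced matchings, due to Katzman \cite{Kat06} and to H\`a and Van Tuyl \cite{HV08}.

Theorem \ref{thm::ZHL} tells us when the \textit{excess}
\[\mu_k(X)-\bigl((d+1)(k+1)-dn\bigr)\]
is zero. Here we determine its order of magnitude in all cases. Call $S\subseteq V$ \textit{$k$-spherical} if there are a simplex $\tau\in X$ disjoint from $S$ and a partition of $S$ into sets $A_1,\ldots,A_p$, each of size at least $2$, such that
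\begin{equation}\label{equ::spherical}
\lk(X,\tau)[S]=\partial A_1*\cdots*\partial A_p
\quad\mbox{and}\quad
|\tau|+\sum_{i=1}^p(|A_i|-1)=k+1.
\end{equation}
We allow $p=0$, so the empty set is $k$-spherical whenever $k\leq\dim(X)$. Let $s_k(X)$ be the largest size of a $k$-spherical set.

\begin{theorem}\label{thm::main}
There is an absolute constant $C$ with the following property. Let $X$ be a simplicial complex on $n$ vertices with $h(X)=d\geq1$, and let $0\leq k\leq\dim(X)$. Then
\begin{align*}
\frac{(d+1)(n-k-1)-s_k(X)}{C}
&\leq \mu_k(X)-\bigl((d+1)(k+1)-dn\bigr)\\
&\leq (d+1)(n-k-1)-s_k(X).
\end{align*}
\end{theorem}

Thus the excess is measured, with a loss independent of $n$, $k$ and $d$, by the best join of simplex boundaries that can be found in a link. No smallness assumption on the excess is needed.

A consequence is a linear stability form of Theorem \ref{thm::ZHL}. Let $u_k(X)$ be the least number of vertices whose deletion from $X$ leaves a $k$-dimensional complex isomorphic to $(\Delta_d^{(d-1)})^{*p}*\Delta_{r-1}$ for some $p,r\geq0$.

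\begin{corollary}\label{cor::deletion}
Under the assumptions of Theorem \ref{thm::main},
\[\frac{u_k(X)}{C}\leq \mu_k(X)-\bigl((d+1)(k+1)-dn\bigr)\leq (d+1)\,u_k(X).\]
\end{corollary}

If the excess is zero, then $u_k(X)=0$, which is Theorem \ref{thm::ZHL}. We do not use Theorem \ref{thm::ZHL} in the proof.

The upper bound in Theorem \ref{thm::main} is attained by the extremal complexes, so only the value of $C$ can be improved. Our proof gives a large value, and we do not determine the best one. The pentagon, with $d=k=1$, has excess $1$ and $s_1=2$, so $C\geq 4$. Also, the excess cannot be measured from the first bound in Theorem \ref{thm::Lew}. Indeed, the disjoint union of two copies of $\Delta_{m-1}$ attains that bound with $\mu_0=0$, while $n-s_0=2m-2$.

The proofs of Theorems \ref{thm::Lew} and \ref{thm::ZHL} rest on the Ger\v{s}gorin circle theorem. We instead regard the squared entries of an eigenvector as a probability distribution, and apply the inequality $\|w\wedge x\|\leq\|w\|\,\|x\|$ with $w$ equal to its vector of marginals. This inequality is the Pauli bound for fermionic density matrices \cite{Col63}. It shows that the missing faces relevant to the eigenvector are nearly equal or nearly disjoint. Two other ingredients are borrowed in spirit. We condition on irregular vertices as in decision-tree regularity lemmas \cite{DSTW14}, and we use the random rounding of Broder \cite{Bro97} and of Kleinberg and Tardos \cite{KT02}. All the statements we need are proved below.

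\section{Preliminaries}\label{section::2}

Throughout, $X$ and $k$ are as in Theorem \ref{thm::main}, and
\[D=d+1,\qquad t=n-k-1.\]
Thus $D\geq2$, $t\geq1$, every missing face has at most $D$ vertices, and $(d+1)(k+1)-dn=n-Dt$. All constants implied by $O(\cdot)$ are absolute.

Fix an order on $V$. We identify $x\in C^k(X)$ with $\sum_{\sigma\in X(k)}x(\sigma)e_\sigma\in\bigwedge^{k+1}\mathbb{R}^V$, where the $e_\sigma$ form the standard orthonormal basis. For $w\in\mathbb{R}^V$, let $\iota_w$ be the adjoint of $x\mapsto w\wedge x$. For $w\neq 0$, expanding $x$ with respect to an orthonormal basis of $\mathbb{R}^V$ that contains $w/\|w\|$ gives
\begin{equation}\label{equ::wedge}
\|w\wedge x\|^2+\|\iota_wx\|^2=\|w\|^2\|x\|^2.
\end{equation}

It is convenient to index simplices by their complements. A subset of $V$ is a \textit{transversal} if it meets every missing face, or equivalently, if its complement is a simplex. The letter $T$ will always denote a $t$-subset of $V$, and $R$ a $(t-1)$-subset. We abbreviate $R\cup\{a\}$ to $R+a$.

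For $x\in C^k(X)$, let $x_T$ be the coefficient of $e_{V\setminus T}$ in $x$. Define $\xi_R\in\mathbb{R}^V$ by letting $\xi_R(a)$ be the coefficient of $e_{V\setminus R}$ in $e_a\wedge x$. Then $\xi_R$ vanishes on $R$, and $|\xi_R(a)|=|x_{R+a}|$ for $a\notin R$. Since $x_T=0$ unless $T$ is a transversal, $\xi_R$ is supported on every missing face disjoint from $R$. Also, $\sum_R\|\xi_R\|^2=t\|x\|^2$.

The next lemma is standard; for (ii), see for example \cite[Section 2]{BK26}.

\begin{lemma}\label{lem::basic}
Let $x\in C^k(X)$, and let $\one$ be the all-ones vector.
\begin{enumerate}[\rm(i)]
\item For every $w\in\mathbb{R}^V$, we have $\sum_R\langle w,\xi_R\rangle^2\leq\|w\|^2\|x\|^2$.
\item We have $\langle L_k(X)x,x\rangle=n\|x\|^2-\sum_R\langle\one,\xi_R\rangle^2$, where the sum is over those $R$ that are not transversals.
\end{enumerate}
\end{lemma}
\begin{proof}
The coefficient of $e_{V\setminus R}$ in $w\wedge x$ is $\langle w,\xi_R\rangle$, so (i) follows from \eqref{equ::wedge}. Moreover, $d_{k-1}^*x=\iota_\one x$, and $d_kx$ is the part of $\one\wedge x$ supported on $X(k+1)$. Hence (ii) is \eqref{equ::wedge} with $w=\one$.
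\end{proof}

Now let $x$ be a unit eigenvector for $\mu_k(X)$. If $R$ is not a transversal, choose a missing face $F_R$ disjoint from $R$ and put $c_R=\langle\one,\xi_R\rangle/D$. If $R$ is a transversal, put $F_R=\varnothing$ and $c_R=0$. In both cases, let
\[\eta_R=\xi_R-c_R\one_{F_R}.\]
Finally, let $\varepsilon$ be the excess divided by $D$, so that $D\varepsilon=\mu_k(X)-(n-Dt)$.

\begin{lemma}\label{lem::energy}
We have $\displaystyle\varepsilon=\sum_R\Bigl(\|\eta_R\|^2+c_R^2(D-|F_R|)\Bigr)$.
\end{lemma}
\begin{proof}
If $c_R\neq0$, then $\xi_R$ is supported on $F_R$. Hence every summand equals $\|\xi_R\|^2-Dc_R^2$. By Lemma \ref{lem::basic}(ii), the sum is $t-(n-\mu_k(X))/D=\varepsilon$.
\end{proof}

\section{Boxes}\label{section::3}

A \textit{box} is a family $B=\{B_1,\ldots,B_t\}$ of pairwise disjoint nonempty subsets of $V$, called its \textit{blocks}. Its \textit{members} are the sets $T$ that have one element in each block. A \textit{subbox} is obtained by replacing each block with a nonempty subset. We put
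\[\cost(B)=\sum_{i=1}^t\left(1-\frac{|B_i|}{D}\right).\]

We call $B$ \textit{admissible} if, for each block with $|B_i|\geq2$, some missing face $F$ satisfies $F\cap(B_1\cup\cdots\cup B_t)=B_i$. The blocks of an admissible box have size at most $D$, and its subboxes are admissible. We call $B$ \textit{solid} if every missing face contains a block.

\begin{lemma}\label{lem::box}
If $B$ is admissible and solid, then $Dt-s_k(X)\leq 2D\cost(B)$.
\end{lemma}
\begin{proof}
Let $A_1,\ldots,A_p$ be the blocks of size at least $2$, let $S$ be their union, and let $\tau=V\setminus(B_1\cup\cdots\cup B_t)$. Take $\sigma\subseteq S$. If $\sigma$ contains no $A_i$, then $\sigma\cup\tau$ contains no block, so $\sigma\cup\tau\in X$ by solidity. If $\sigma$ contains some $A_i$, then $\sigma\cup\tau$ contains a missing face by admissibility. Since also $|\tau|+\sum_i(|A_i|-1)=n-t=k+1$, the set $S$ is $k$-spherical.

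Finally, $Dt-|S|=D\cost(B)+(t-p)$. Each of the $t-p$ singleton blocks contributes $D-1\geq1$ to $D\cost(B)$, and the result follows.
\end{proof}

Choosing one element from every block other than $B_i$ gives a set $R$. We call $\{R+a:a\in B_i\}$ a \textit{line} of $B$ in direction $i$. For $x\in C^k(X)$, define
\[m(B)=\sum_{T\text{ member of }B}x_T^2,\qquad
\var(B)=\sum_{\text{lines}}\ \min_{c\in\mathbb{R}}\sum_{T\text{ on the line}}(|x_T|-c)^2.\]
The next lemma shows that a box on which $|x|$ varies little has a large solid subbox.

\begin{lemma}\label{lem::solid}
Let $x\in C^k(X)$, and let $B$ be an admissible box with $m(B)>0$. Then $B$ has a solid subbox $B'$ with
\[\cost(B')\leq 3\cost(B)+602\,\frac{\var(B)}{m(B)}.\]
\end{lemma}
\begin{proof}
For a subbox $B'$, put
\[\phi(B')=\sum_i\min\left\{1,\,3\left(1-\frac{|B_i'|}{D}\right)\right\},\qquad
\Psi(B')=\phi(B')m(B')+602\var(B').\]
Note that $\cost(B')\leq\phi(B')\leq3\cost(B')$. Among the subboxes with $m>0$, choose $B'$ to minimize $\Psi/m$ and, subject to this, the number of members. Then $B'$ satisfies the required inequality, and it remains to show that it is solid. Rescale $x$ so that $m(B')=1$.

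Cutting a block $B_i'$ into two or more pieces partitions $B'$ into smaller subboxes. By the choice of $B'$, the sum of their values of $\Psi$ is strictly larger than $\Psi(B')$. Such a cut affects only the lines in direction $i$, and it does not increase the total of $\var$. If $2\leq|B_i'|\leq2D/3$, then cutting $B_i'$ into singletons leaves $\phi$ unchanged, which is a contradiction. So every block of $B'$ is a singleton or has more than $2D/3$ elements.

Let $a\in B_i'$ with $|B_i'|\geq2$. Write $\bar x_R$ for the mean of $|x_T|$ on the line in direction $i$ determined by $R$. Summing over these lines, put
\[p_a=\sum_Rx_{R+a}^2,\qquad q_a=\sum_R\bigl(|x_{R+a}|-\bar x_R\bigr)^2.\]
Cut $B_i'$ into $\{a\}$ and $B_i'\setminus\{a\}$. This increases the total of $\phi\cdot m$ by at most $p_a+3/D$, and it decreases the total of $\var$ by at least $q_a$. Hence $602q_a\leq p_a+3/D$.

On the other hand, $\sum_R\bar x_R^2\leq1/|B_i'|<3/(2D)$. The triangle inequality gives $\sqrt{p_a}\leq\sqrt{3/(2D)}+\sqrt{q_a}$, so $p_a\leq3/D+2q_a$. It follows that
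\begin{equation}\label{equ::pq}
q_a\leq\frac{1}{100D}\qquad\mbox{and}\qquad p_a\leq\frac{(\sqrt{1.5}+0.1)^2}{D}<\frac{1.8}{D}.
\end{equation}

Suppose that some missing face $G$ contains no block of $B'$. For each $a\in G\cap B_i'$, choose $a'\in B_i'\setminus G$. If a member $R+a$ meets $G$ only in $a$, then $x_{R+a'}=0$. So the sum of $x_T^2$ over the members with $T\cap G=\{a\}$ is at most $2q_a+2q_{a'}\leq0.04/D$. Every $T$ with $x_T\neq0$ meets $G$. Summing over the members of $B'$ and using \eqref{equ::pq}, we obtain
\[2\leq\sum_T|T\cap G|\,x_T^2+\sum_{T:\,|T\cap G|=1}x_T^2\leq|G|\cdot\frac{1.84}{D}<2,\]
a contradiction.
\end{proof}

\section{Key lemmas}\label{section::4}

In this section, $x$, $c_R$, $F_R$, $\eta_R$ and $\varepsilon$ are as in Lemma \ref{lem::energy}. Our aim is to find a family of almost disjoint missing faces that accounts for almost all of $x$. We first pass to a part of $x$ on which the error terms $\eta_R$ are small at every single vertex.

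A \textit{cell} is a pair $(U,Z)$ of disjoint subsets of $V$. We write $W=V\setminus(U\cup Z)$, and say that a set \textit{lies in} the cell if it contains $U$ and is disjoint from $Z$. With all sums restricted to sets lying in the cell, put
\[m=\sum_Tx_T^2,\qquad M=\sum_Rc_R^2\bigl(D-|F_R\cap W|\bigr),\]
and for $a\in W$, put
\[P_a=\sum_R\xi_R(a)^2=\sum_{T\ni a}x_T^2,\qquad
\alpha_a=\sum_{R:\,a\in F_R}c_R^2,\qquad
E_a=\sum_R\eta_R(a)^2.\]

\begin{lemma}\label{lem::cell}
There is a cell with $m>0$ such that $|U|m+M+\sum_{a\in W}E_a\leq602\,\varepsilon m$ and, for every $a\in W$,
\begin{equation}\label{equ::regular}
E_a\leq\frac{P_a}{200}\qquad\mbox{and}\qquad\frac45P_a\leq\alpha_a\leq\frac54P_a.
\end{equation}
\end{lemma}
\begin{proof}
Let $\Psi(U,Z)=|U|m+M+602\sum_{a\in W}E_a\geq0$. Choose a cell with $m>0$ that minimizes $\Psi/m$. By Lemma \ref{lem::energy}, the cell $(\varnothing,\varnothing)$ has $\Psi/m\leq602\varepsilon$, which gives the first assertion.

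Let $a\in W$. Each set lying in $(U,Z)$ lies in exactly one of $(U+a,Z)$ and $(U,Z+a)$. Since $F_R$ is disjoint from $R$, we get
\[\Psi(U+a,Z)+\Psi(U,Z+a)=\Psi(U,Z)+P_a+\alpha_a-602E_a.\]
By minimality, $602E_a\leq P_a+\alpha_a$. The triangle inequality gives $|\sqrt{\alpha_a}-\sqrt{P_a}|\leq\sqrt{E_a}$, and in particular $\alpha_a\leq2P_a+2E_a$. Hence $E_a\leq P_a/200$, and \eqref{equ::regular} follows.
\end{proof}

We fix this cell for the rest of the proof of Theorem \ref{thm::main}, and rescale $x$, together with $\xi_R$, $c_R$ and $\eta_R$, so that $m=1$. From now on, $T$ and $R$ range only over sets lying in the cell. We restrict $\xi_R$ and $\eta_R$ to $W$, and replace $F_R$ with $F_R\cap W$. Put
\[\delta=M+\sum_{a\in W}E_a=\sum_R\Bigl(\|\eta_R\|^2+c_R^2(D-|F_R|)\Bigr),\]
so that
\begin{equation}\label{equ::delta}
|U|+\delta\leq602\,\varepsilon.
\end{equation}

An \textit{edge} is the intersection with $W$ of a missing face disjoint from $U$. For $S\subseteq W$, write $P(S)=\sum_{a\in S}P_a$ and $\alpha(S)=\sum_{a\in S}\alpha_a$. We record three facts.
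\begin{enumerate}[(F1)]
\item Every $T$ with $x_T\neq0$ meets every edge $F$. Hence $P(F)=\sum_T|T\cap F|x_T^2\geq1$.
\item The vector $\xi_R=c_R\one_{F_R}+\eta_R$ is supported on every edge disjoint from $R$. If $c_R\neq0$, then $F_R$ is such an edge.
\item For every $w\in\mathbb{R}^W$, we have $\sum_R\langle w,\xi_R\rangle^2\leq\|w\|^2$.
\end{enumerate}
Here (F3) is Lemma \ref{lem::basic}(i), applied to the cochain obtained from $x$ by setting the coordinates outside the cell to zero.

Give each edge $F$ the weight $\rho_F=D\sum_{R:\,F_R=F}c_R^2$. For $a,b\in W$, let
\[\omega_a=\sum_{F\ni a}\rho_F=D\alpha_a,\qquad\omega_{ab}=\sum_{F\supseteq\{a,b\}}\rho_F.\]
Note that $\sum_F\rho_F(1-|F|/D)=M$. The extent to which an edge $F$ overlaps other edges without coinciding with them is measured by
\[\theta_F=\frac1{D^2}\sum_{a,b\in F}(\omega_b-\omega_{ab})=\frac1{D^2}\sum_G\rho_G\,|F\cap G|\,|F\setminus G|,\]
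where the first sum is over ordered pairs and the second is over edges. Put
\[\Sigma=\sum_F\rho_F\bigl(P(F)-1\bigr),\qquad\Theta=\sum_F\rho_F\theta_F,\qquad W_0=\{a\in W:\tfrac12\leq\omega_a\leq10\}.\]

\begin{lemma}\label{lem::overlap}
Each of $\Sigma$, $\Theta$ and $\alpha(W\setminus W_0)$ is $O(\delta)$.
\end{lemma}
\begin{proof}
Let $W_+=\{a\in W:\omega_a>10\}$ and $W_-=\{a\in W:\omega_a<1/2\}$, and put
\[H=D\sum_{a\in W}P_aE_a,\qquad N=\sum_{a\in W_+}\omega_a\alpha_a=\sum_F\rho_F\,\alpha(F\cap W_+).\]
We bound $\Sigma$, $\Theta$ and $N$ in terms of $H$, and then bound $H$ in terms of $N$.

\begin{claim}\label{claim::1}
$\Sigma\leq2H$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim::1}]
Apply (F3) with $w=(P_a)_{a\in W}$. Since $\|w\|^2=\sum_R\sum_aP_a\xi_R(a)^2$, we get
\[\sum_RQ_R\leq0,\qquad\mbox{where}\quad Q_R=\Bigl(\sum_aP_a\xi_R(a)\Bigr)^2-\sum_aP_a\xi_R(a)^2.\]
Let $v_R=\sum_aP_a\eta_R(a)^2$. If $c_R=0$, then $Q_R\geq-v_R$.

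Suppose that $c_R\neq0$. Let $p=P(F_R)\geq1$ and $y=p^{-1}\sum_aP_a\xi_R(a)$. By (F2), both $\xi_R$ and $\eta_R$ are supported on $F_R$. Thus, with $v=\sum_{a\in F_R}P_a(\xi_R(a)-y)^2$, we have
\[Q_R=p(p-1)y^2-v\qquad\mbox{and}\qquad v_R=v+p(y-c_R)^2.\]
Therefore
\[Q_R+v_R=p(p-1)y^2+p(y-c_R)^2\geq(p-1)\bigl(y^2+(y-c_R)^2\bigr)\geq\frac{p-1}{2}c_R^2.\]
Summing over $R$ gives $\Sigma/(2D)\leq\sum_Rv_R=H/D$.
\end{proof}

\begin{claim}\label{claim::2}
$\Theta\leq13H+\frac54\delta$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim::2}]
By definition,
\[\Theta=\frac1D\sum_{R:\,c_R\neq0}\ \sum_G\rho_G\,c_R^2\,|F_R\cap G|\,|F_R\setminus G|.\]
First consider the pairs $(R,G)$ with $G\cap R\neq\varnothing$. We use $|F_R\setminus G|\leq D$ and
\[c_R^2|F_R\cap G|\leq2\sum_{a\in G}\bigl(\xi_R(a)^2+\eta_R(a)^2\bigr).\]
For a fixed edge $G$, (F1) gives
\[\sum_{R:\,R\cap G\neq\varnothing}\ \sum_{a\in G}\xi_R(a)^2=\sum_{T:\,|T\cap G|\geq2}|T\cap G|\,x_T^2\leq2\bigl(P(G)-1\bigr).\]
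So, by \eqref{equ::regular}, these pairs contribute at most $4\Sigma+2\sum_a\omega_aE_a\leq4\Sigma+\frac52H$.

Next consider the pairs with $G\cap R=\varnothing$. By (F2), $\eta_R=-c_R$ on $F_R\setminus G$, so
\[c_R^2|F_R\setminus G|\leq\min\{\|\eta_R\|^2,Dc_R^2\}.\]
Also, $D^{-1}\sum_G\rho_G|F_R\cap G|=\alpha(F_R)\leq\frac54P(F_R)$. Since $P(F_R)\geq1$, these pairs contribute at most
\[\frac54\sum_{R:\,c_R\neq0}\Bigl(\|\eta_R\|^2+\bigl(P(F_R)-1\bigr)Dc_R^2\Bigr)\leq\frac54(\delta+\Sigma).\]
Adding the two contributions and using Claim \ref{claim::1} gives the result.
\end{proof}

\begin{claim}\label{claim::3}
$N\leq57H+10\delta$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim::3}]
We show that every edge $F$ satisfies
\begin{equation}\label{equ::heavy}
\alpha(F\cap W_+)\leq\frac52\bigl(P(F)-1\bigr)+5\left(1-\frac{|F|}{D}\right)+4\theta_F.
\end{equation}
All three terms on the right are nonnegative, and $\alpha(F)\leq\frac54P(F)$. If $P(F)\geq2$, the first term suffices. If $P(F)<2$, then $\alpha(F)<5/2$, so the second term suffices when $|F|\leq D/2$.

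In the remaining case, $\alpha(F)<5/2$ and $|F|>D/2$. Since $\omega_{ab}\leq\omega_a$, each $b\in F\cap W_+$ satisfies
\[\sum_{a\in F}(\omega_b-\omega_{ab})\geq|F|\omega_b-D\alpha(F)\geq\frac{D(\omega_b-5)}{2}\geq\frac{D\omega_b}{4}=\frac{D^2\alpha_b}{4}.\]
Hence the third term suffices, and \eqref{equ::heavy} holds. Multiplying it by $\rho_F$ and summing gives $N\leq\frac52\Sigma+5M+4\Theta$. Now apply Claims \ref{claim::1} and \ref{claim::2}.
\end{proof}

By \eqref{equ::regular}, we have $DP_a\leq25/2$ for $a\notin W_+$, and $DP_aE_a\leq\omega_a\alpha_a/128$ for every $a$. Together with Claim \ref{claim::3}, this gives
\[H\leq\frac{25}{2}\delta+\frac{N}{128}\leq\frac{25}{2}\delta+\frac{57H+10\delta}{128}.\]
Thus $H\leq23\delta$. It follows that $\Sigma$, $\Theta$ and $N$ are $O(\delta)$, and so is $\alpha(W_+)\leq N/10$.

Finally, let $F$ be an edge and let $a\in F\cap W_-$. Since $\alpha(F)\geq\frac45P(F)\geq\frac45$, we have
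\[\sum_{b\in F}(\omega_b-\omega_{ab})\geq D\alpha(F)-D\omega_a\geq\frac D4.\]
So $|F\cap W_-|\leq4D\theta_F$, and $\alpha(W_-)=D^{-1}\sum_F\rho_F|F\cap W_-|\leq4\Theta=O(\delta)$.
\end{proof}

We now round the weights $\rho_F$ to a family of edges.

\begin{lemma}\label{lem::rounding}
There are a family $\mathcal M$ of edges and subsets $A_F\subseteq F$ for $F\in\mathcal M$ such that $A_F\cap G=\varnothing$ for all distinct $F,G\in\mathcal M$, and
\[\sum_{F\in\mathcal M}\left(1-\frac{|A_F|}{D}\right)+\sum_{F\in\mathcal M}\bigl(P(F)-1\bigr)+P\Bigl(W\setminus\bigcup_{F\in\mathcal M}A_F\Bigr)=O(\delta).\]
\end{lemma}
\begin{proof}
Give the edges with $\rho_F>0$ independent exponential arrival times with rates $\rho_F$. Assign each $a\in W_0$ to the earliest edge containing it, and let $K_F$ be the set of vertices assigned to $F$. The sets $K_F$ partition $W_0$. For $a,b\in F\cap W_0$, we have $\Pr[a\in K_F]=\rho_F/\omega_a\leq2\rho_F$ and
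\[\Pr[a\in K_F,\ b\notin K_F]=\frac{\rho_F}{\omega_a}-\frac{\rho_F}{\omega_a+\omega_b-\omega_{ab}}\leq4\rho_F(\omega_b-\omega_{ab}).\]
Consequently, $\mathbb E|K_F|\leq2D\rho_F$ and
\[\mathbb E\bigl[|K_F|(D-|K_F|)\bigr]\leq2D\rho_F\bigl(D-|F\cap W_0|\bigr)+4D^2\rho_F\theta_F.\]
Consider the nonnegative random variable
\[Y=\sum_F\frac{|K_F|}{D}\left[\left(1-\frac{|K_F|}{D}\right)+\bigl(P(F)-1\bigr)\right].\]
Since $\sum_F\rho_F(1-|F\cap W_0|/D)=M+\alpha(W\setminus W_0)$, Lemma \ref{lem::overlap} gives
\[\mathbb EY\leq2\bigl(M+\alpha(W\setminus W_0)\bigr)+4\Theta+2\Sigma=O(\delta).\]
Fix an outcome with $Y=O(\delta)$, and let $\mathcal M=\{F:|K_F|\geq D/2\}$. Then
\[\sum_{F\in\mathcal M}\left[\left(1-\frac{|K_F|}{D}\right)+\bigl(P(F)-1\bigr)\right]\leq2Y
\qquad\mbox{and}\qquad\sum_{F\notin\mathcal M}|K_F|\leq2DY.\]

For $F\in\mathcal M$, obtain $A_F$ from $K_F$ by removing all vertices that lie in another edge of $\mathcal M$. Each removed vertex lies in $G\setminus K_G$ for some $G\in\mathcal M$, so at most $2DY$ vertices are removed altogether. Hence $\sum_{F\in\mathcal M}(1-|A_F|/D)\leq4Y$, and at most $4DY$ vertices of $W_0$ lie outside $\bigcup_FA_F$. By \eqref{equ::regular}, each of these has $P_a\leq25/(2D)$. Finally, $P(W\setminus W_0)\leq\frac54\alpha(W\setminus W_0)=O(\delta)$. The result follows.
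\end{proof}

\section{Proof of Theorem \ref{thm::main}}\label{section::5}

\begin{proof}[Proof of Theorem \ref{thm::main}]
The upper bound is equivalent to $\mu_k(X)\leq n-s_k(X)$. Let $S$, $\tau$ and $A_1,\ldots,A_p$ satisfy \eqref{equ::spherical}, and put
\[z=e_\tau\wedge\iota_\one e_{A_1}\wedge\cdots\wedge\iota_\one e_{A_p}.\]
Then $z\in C^k(X)$ and $\|z\|^2=\prod_j|A_j|$.

Fix $i$, and choose $a_j\in A_j$ for each $j\neq i$. The set $\gamma=\tau\cup A_i\cup\bigcup_{j\neq i}(A_j\setminus\{a_j\})$ is not a simplex of $X$. For every $a\in A_i$, we have $e_a\wedge\iota_\one e_{A_i}=e_{A_i}$. Hence the coefficient of $e_\gamma$ in $\one\wedge z$ is $\pm|A_i|$. These sets $\gamma$ are all distinct, so Lemma \ref{lem::basic}(ii) gives
\[\langle L_k(X)z,z\rangle\leq n\|z\|^2-\sum_i|A_i|^2\prod_{j\neq i}|A_j|=(n-|S|)\|z\|^2.\]
This proves the upper bound.

For the lower bound, we keep the notation of Section \ref{section::4}, and take $\mathcal M$ and the sets $A_F$ from Lemma \ref{lem::rounding}. Given $T$, say that $F\in\mathcal M$ is \textit{active} if $T\cap F$ is a single vertex and this vertex belongs to $A_F$. Let $B(T)$ be the box whose blocks are the sets $A_F$ with $F$ active, together with the remaining elements of $T$ as singletons.

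Recall that $A_F$ is disjoint from all other edges of $\mathcal M$. So every member of $B(T)$ lies in the cell and has the same active edges as $T$. Hence the distinct boxes $B(T)$ partition the $t$-sets of the cell. Let $\mathcal B$ be the family of these boxes, so that $\sum_{B\in\mathcal B}m(B)=1$. Each box in $\mathcal B$ is admissible: if $F$ is active, then the missing face that defines $F$ avoids $U$ and meets the union of the blocks exactly in $A_F$.

\begin{claim}\label{claim::4}
$\sum_{B\in\mathcal B}\cost(B)m(B)=O(\varepsilon)$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim::4}]
Let $x_T\neq0$. An element of $T$ that does not belong to an active edge lies in $U$, or in $W\setminus\bigcup_FA_F$, or in some $F\in\mathcal M$ with $|T\cap F|\geq2$. By (F1),
\[\cost(B(T))\leq\sum_{F\in\mathcal M}\left(1-\frac{|A_F|}{D}\right)+|U|+\Bigl|(T\cap W)\setminus\bigcup_FA_F\Bigr|+2\sum_{F\in\mathcal M}\bigl(|T\cap F|-1\bigr).\]
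Multiply by $x_T^2$ and sum over $T$. By Lemma \ref{lem::rounding} and \eqref{equ::delta}, the result is $|U|+O(\delta)=O(\varepsilon)$.
\end{proof}

\begin{claim}\label{claim::5}
$\sum_{B\in\mathcal B}\var(B)\leq\delta$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim::5}]
Every line with more than one point has the form $\{R+a:a\in A_F\}$, where $F\in\mathcal M$ and $R\cap F=\varnothing$. If $R$ is disjoint from a second edge $G\in\mathcal M$, then $\xi_R$ vanishes on $A_F$ by (F2), and the line contributes nothing. So each $R$ gives at most one contributing line. Its contribution is at most
\[\sum_{a\in A_F}\bigl(|\xi_R(a)|-|c_R|\bigr)^2\leq\sum_{a\in F}\bigl(\xi_R(a)-c_R\bigr)^2.\]
If $c_R=0$, the right side is at most $\|\eta_R\|^2$. Otherwise, $\xi_R$ is supported on $F\cap F_R$, and the right side equals $\sum_{a\in F\cap F_R}\eta_R(a)^2+c_R^2|F\setminus F_R|$. Now $|F\setminus F_R|\leq(D-|F_R|)+|F_R\setminus F|$, and $\eta_R=-c_R$ on $F_R\setminus F$. In both cases, the contribution is therefore at most $\|\eta_R\|^2+c_R^2(D-|F_R|)$. Summing over $R$ proves the claim.
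\end{proof}

By Claims \ref{claim::4} and \ref{claim::5} and by \eqref{equ::delta}, some $B\in\mathcal B$ with $m(B)>0$ satisfies
\[3\cost(B)+602\,\frac{\var(B)}{m(B)}=O(\varepsilon).\]
Lemma \ref{lem::solid} now gives an admissible solid box of cost $O(\varepsilon)$. By Lemma \ref{lem::box},
\[Dt-s_k(X)=O(D\varepsilon)=O\bigl(\mu_k(X)-(n-Dt)\bigr),\]
which is the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor::deletion}]
By Theorem \ref{thm::main}, it suffices to show that
\[u_k(X)\leq Dt-s_k(X)\leq Du_k(X).\]

Suppose that deleting $u$ vertices leaves a $k$-dimensional copy of $(\Delta_d^{(d-1)})^{*p}*\Delta_{r-1}$. Then $dp+r=k+1$ and $Dp+r=n-u$, so $p=t-u$. Taking $\tau$ to be the factor $\Delta_{r-1}$ shows that $s_k(X)\geq D(t-u)$. This is the second inequality.

For the first, let $S$, $\tau$ and $A_1,\ldots,A_p$ satisfy \eqref{equ::spherical} with $|S|=s_k(X)$. The set $\tau\cup A_i$ contains a missing face. This missing face contains $A_i$, because $\tau\cup(A_i\setminus\{a\})\in X$ for all $a\in A_i$. So $|A_i|\leq D$, and $A_i$ is itself a missing face when $|A_i|=D$.

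Delete the $t-p$ vertices outside $\tau\cup S$, and one vertex from each $A_i$ with $|A_i|<D$. A set of remaining vertices is a simplex exactly when it contains no $A_i$ of size $D$. Hence the remaining complex is a join of copies of $\Delta_d^{(d-1)}$ with a simplex, and it has dimension $k$ by \eqref{equ::spherical}. The number of deleted vertices is at most
\[D(t-p)+\sum_{i=1}^p(D-|A_i|)=Dt-s_k(X).\qedhere\]
\end{proof}

\end{document}
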